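\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Singularities of fractional gradient flows]{Finite time singularities for convex gradient flows of the Riesz fractional gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Nash's theorem, the gradient flow of a smooth, uniformly convex, scalar functional $\int F(\nabla u)$ preserves smoothness. We prove that this is false when $\nabla$ is replaced by the Riesz fractional gradient $D^s$. For $s=1/2$ and every $N\ge3$, we construct a smooth, uniformly convex $F$ and a datum in $C_c^\infty(\R^N)$ for which the gradient flow of $\int F(D^su)$ becomes singular in finite time. The singularity is modelled on a travelling cone, and it has no stationary counterpart.

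In the opposite direction, for $s\le1/2$ we prove global regularity whenever $D^2F$ satisfies uniformly the kernel positivity condition of Dipierro, Sportelli and Valdinoci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let us call a function $F\in C^\infty(\R^N)$ \emph{admissible} if its derivatives of every order $k\ge2$ are bounded and, for some $0<\lambda\le\Lambda$,
\[
\lambda\,\mathrm{Id}\le D^2F\le\Lambda\,\mathrm{Id}\quad\text{in }\R^N.
\]
For such $F$, the minimizers of $\int F(\nabla u)$ are smooth, and so are the solutions of the gradient flow $\partial_tu=\dv(\nabla F(\nabla u))$. These are the elliptic and the parabolic halves of the solution of Hilbert's nineteenth problem by De Giorgi \cite{DG} and Nash \cite{Nash}. Both rest on a H\"older estimate for linear equations with measurable coefficients.

For $s\in(0,1)$, set $|D|:=(-\Delta)^{1/2}$ and consider the Riesz fractional gradient and divergence
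\[
D^s:=\nabla|D|^{s-1},\qquad \dv^s:=|D|^{s-1}\dv .
\]
Shieh and Spector \cite[Open Problems 1.9 and 1.10]{SS} asked whether $\int A(x)D^su\cdot D^sv$, with $A$ measurable and uniformly elliptic, is a Dirichlet form, and whether it is represented by a nonnegative interaction kernel. A positive answer would have given access to the nonlocal De Giorgi--Nash--Moser theory \cite{Kas,CCV}. In \cite{CCV}, that theory yields the regularity of gradient flows of convex energies built on the differences $u(x)-u(y)$.

Dipierro, Sportelli and Valdinoci \cite{DSV1,DSV2} answered both questions in the negative. For a constant symmetric matrix the kernel is
\begin{equation}\label{kernel}
k_A(h)=\frac{c_{N,s}}{4s|h|^{N+2s}}\left((N+2s)\frac{Ah\cdot h}{|h|^2}-\tr A\right),
\end{equation}
where $c_{N,s}$ is the constant in the definition of $(-\Delta)^s$. It changes sign when $(N+2s)\lambda_{\min}(A)<\tr A$.

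These results rule out a method, but they do not decide whether the nonlinear regularity theorems are true. In fact, the elliptic one survives. If $u\in H^s(\R^N)$ solves $\dv^s(\nabla F(D^su))=f\in C_c^\infty(\R^N)$, then the potential $v:=|D|^{s-1}u$ solves the local equation $\dv(\nabla F(\nabla v))=|D|^{1-s}f$, so that $D^su=\nabla v$ is smooth. Reductions of this kind are due to Schikorra, Shieh and Spector \cite{SSS1,SSS2}.

No such reduction is available for the gradient flow
\begin{equation}\label{flow}
\partial_tu=\dv^s\big(\nabla F(D^su)\big)\quad\text{in }\R^N\times(0,+\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
since the equation for the potential,
\begin{equation}\label{potential}
|D|^{2-2s}\partial_tv=\dv\big(\nabla F(\nabla v)\big),
\end{equation}
remains nonlocal. Adding an affine function to $F$ does not change these equations, so we may assume that $F(0)=0$ and $\nabla F(0)=0$. For every $u_0\in L^2(\R^N)$, problem \eqref{flow} has a unique weak solution in $C([0,+\infty),L^2)\cap L^2_{\rm loc}([0,+\infty),H^s)$, and its energy is nonincreasing \cite{Bre}. We call $u$ \emph{smooth} on a time interval $I$ if $u\in C^\infty(I,H^k(\R^N))$ for every $k$. This leaves the following question.

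\begin{question}\label{Q}
Let $F$ be admissible and $u_0\in C_c^\infty(\R^N)$. Is the solution of \eqref{flow} smooth for all times?
\end{question}

\subsection{Singularities from smooth data}
Our main result gives a negative answer.

\begin{theorem}\label{thm:blowup}
Let $N\ge3$ and $s=1/2$. There exist an admissible $F$ and $u_0\in C_c^\infty(\R^N)$ such that the solution of \eqref{flow} has the following properties.
\begin{enumerate}
\item[(i)] No representative of $D^{s}u(\cdot,1)$ is continuous at the origin.
\item[(ii)] There exists $T_*\in(0,1]$ such that $u$ is smooth on $[0,T_*)$ and
\[
\limsup_{t\nearrow T_*}\|D^su(\cdot,t)\|_{C^\gamma(\R^N)}=+\infty\quad\text{for every }\gamma\in(0,1).
\]
\end{enumerate}
\end{theorem}

The equation is scalar and autonomous, and there is neither a boundary nor a forcing term. Singularities from smooth data are known for linear and quasilinear parabolic \emph{systems}, see \cite{SJ,Moo1}. To our knowledge, no singular solution of \eqref{flow} was known for any $s$ and $N$.

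\subsection{A travelling cone}
The singularity is modelled on the following solution of \eqref{potential}.

\begin{theorem}\label{thm:cone}
There exist an admissible $F:\R^3\to\R$ and a function $V\in C^\infty(\R^3\setminus\{0\})$, positively homogeneous of degree one and not linear, such that
\begin{equation}\label{coneeq}
-|D|\partial_1V=\dv\big(\nabla F(\nabla V)\big)
\end{equation}
in the sense of distributions in $\R^3$. That is, $V(x-te_1)$ solves \eqref{potential} with $s=1/2$.
\end{theorem}

Differentiating \eqref{coneeq}, we see that $z:=\partial_1V(x-te_1)$ is a bounded, discontinuous solution of the linear equation $|D|\partial_tz=\dv(A\nabla z)$, where $A:=D^2F(\nabla V(x-te_1))$. Thus Nash's linear theorem fails even for the potentials, although stationary solutions of equations of this form are H\"older continuous by De Giorgi's theorem.

We first choose $V$ and then build $F$ around the image of $\nabla V$. For elliptic systems, singular homogeneous solutions go back to Ne\v cas \cite{Nec}. The closest constructions to ours are those of Mooney and Savin \cite{MS} and Mooney \cite{Moo2}, in which symmetry reduces the gradient image to a plane curve with cusps. In the scalar example of \cite{Moo2} the integrand degenerates, as it must by De Giorgi's theorem. Here the nonlocal term can be given, at the cusp, a sign which is compatible with uniform convexity.

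To pass from Theorem \ref{thm:cone} to Theorem \ref{thm:blowup}, we show that the cone has finitely many unstable directions and remove them by a topological argument. This strategy is familiar from other blow-up problems, see e.g.\ \cite{MZ,Sto}. We carry it out in an energy space, in which the singular profile can be approximated by smooth data.

\subsection{Regularity when the kernel is positive}
The next result shows that the loss of positivity found in \cite{DSV1,DSV2} is necessary for the phenomenon above.

\begin{theorem}\label{thm:reg}
Let $N\ge1$, $s\in(0,1/2]$, and let $F$ be admissible. Assume that
\begin{equation}\label{trace}
\inf_{\xi\in\R^N}\Big((N+2s)\lambda_{\min}(D^2F(\xi))-\tr D^2F(\xi)\Big)>0.
\end{equation}
Then, for every $u_0\in C_c^\infty(\R^N)$, the solution of \eqref{flow} is smooth on $[0,+\infty)$.
\end{theorem}

The value $s=1/2$ is essential in our counterexample, because it is the only one for which a translation at constant speed respects the scaling of \eqref{flow}. For general admissible $F$, we do not settle Question \ref{Q} when $s\ne1/2$ or $N=2$. The ratio $\Lambda/\lambda$ in our example is large, and we do not claim that $T_*=1$.

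\subsection{Organization of the paper}
Section \ref{sec:cone} contains the construction of the cone. In Section \ref{sec:reg} we establish a continuation criterion and deduce Theorem \ref{thm:reg}. Theorem \ref{thm:blowup} is proved in Section \ref{sec:blowup}.

\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}

\subsection{Axially symmetric cones}
We write $x=(x_1,x')\in\R\times\R^2$ and $r:=|x'|$, and we let $\theta\in[0,\pi]$ be the angle between $x$ and $e_1$. Functions of $\theta$ are identified with homogeneous functions of degree zero. For $\theta<\pi/2$ we also use the variable $\tau:=\tan\theta=r/x_1$. For these functions, primes denote derivatives in $\tau$, and intervals and arguments, as in $G(1)$, refer to $\tau$ unless $\theta$ is mentioned.

A \emph{profile} is a smooth function $\kappa$ of $\cos\theta\in[-1,1]$ such that $\int_0^\pi\kappa\cos\theta\,d\theta=0$. Given a profile, we define $p$, $q$ and $V$ by
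\begin{equation}\label{pq}
\frac{dp}{d\theta}=-\kappa\sin\theta,\qquad \frac{dq}{d\theta}=\kappa\cos\theta,\qquad p(0)=q(0)=0,\qquad V:=x_1p+rq.
\end{equation}
Then $p$ and $q$ extend to smooth $2\pi$-periodic functions of $\theta$, respectively even and odd. Hence $V$ is smooth outside the origin and homogeneous of degree one. Moreover,
\begin{equation}\label{gradV}
\nabla V=\Big(p,\,q\frac{x'}r\Big),\qquad r\Delta V=\kappa\sin\theta+q,\qquad q'=\kappa\cos^3\theta,\qquad p'=-\tau q'.
\end{equation}

Let $f=f(p,q)$ be smooth and convex in $\R^2$, and even in $q$. Then $\widetilde f(\xi):=f(\xi_1,|\xi'|)$ is smooth and convex in $\R^3$. We set
\[
\cT f:=r\dv\big(\nabla\widetilde f(\nabla V)\big)=-\sin^2\theta\,\frac{df_p}{d\theta}+\sin\theta\cos\theta\,\frac{df_q}{d\theta}+f_q,
\]
where $f_p$ and $f_q$ are evaluated along the curve $(p,q)$. In particular,
\begin{equation}\label{T}
\begin{aligned}
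\cT f&=-\tau^2(f_p)'+(\tau f_q)'&&\text{for }\theta<\pi/2,\\
\cT f&=f''(p)\,\kappa\sin^3\theta&&\text{if }f=f(p),\\
\cT f&=f''(q)\,\kappa\sin\theta\cos^2\theta+f'(q)&&\text{if }f=f(q).
\end{aligned}
\end{equation}
For $\e\ge0$, we define the function of $\theta$
\begin{equation}\label{G}
G:=-r\big(|D|p+\e\Delta V\big),\qquad\text{where}\quad |D|p(x)=\frac1{\pi^2}\,\mathrm{PV}\!\int_{\R^3}\frac{p(x)-p(z)}{|x-z|^4}\,dz.
\end{equation}
Note that $G/\sin\theta$ is smooth on $\mathbb S^2$, or equivalently a smooth function of $\cos\theta$. Our goal is to find $\kappa$, $\e>0$ and a convex $f$ with $\cT f=G$.

\subsection{The choice of the cone}
Fix an even, nonnegative $\psi_1\in C_c^\infty((-3/4,3/4))$ which is positive on $[0,1/2]$. Fix also $\psi_2\in C^\infty(\R)$, positive on $(1,2)$ and zero elsewhere, with $\int t\psi_2(t)\,dt=1$. Given $M\ge1$ and a small $\delta>0$, let $\kappa_0:=0$ for $\theta\ge\pi/2$ and
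\begin{equation}\label{kappa0}
\kappa_0\cos^3\theta:=\delta^2\psi_1(\tau)+M\delta\,\psi_2\Big(\frac{1-\tau}\delta\Big)-\frac1{R^2}\psi_2\Big(\frac\tau R\Big)\qquad\text{for }\theta<\frac\pi2.
\end{equation}
Here $R$ is chosen so that the right hand side has zero integral over $\tau\in(0,+\infty)$. Thus $\kappa_0$ is a profile and, for fixed $M$, $R$ is a constant multiple of $\delta^{-2}$. We denote by $p_0$, $q_0$ and $G_0$ the associated functions, with $\e=0$. We call \emph{tail} the region $\theta\ge\theta_R:=\arctan(2R)$.

We will need the following two properties of a function $G$.
\begin{enumerate}
\item[(P1)] $|G'|<C_1$ on $[0,2]$, $\;G'>1/4$ on $[0,1-C_1\delta]$, and $G'<-1$ on $[1-\frac\delta2,1+\frac\delta2]$.
\item[(P2)] The function $G/\sin\theta$ is less than $-4$ on the part of the tail where $\cos\theta\ge-\frac1{20}$. Its derivative with respect to $\cos\theta$ is negative where $\cos\theta\le-\frac1{20}$, and its value at $\theta=\pi$ belongs to $(-1,0)$.
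\end{enumerate}

\begin{lemma}\label{lem:base}
There exist $M,C_1\ge1$ such that $G_0$ satisfies {\rm(P1)} and {\rm(P2)} for all sufficiently small $\delta$.
\end{lemma}

\begin{proof}
We write $p_0=p^{(1)}+p^{(2)}+p^{(3)}$ according to the three terms in \eqref{kappa0}, and we set $G^{(i)}:=-r|D|p^{(i)}$. The function $p^{(1)}$ is $\delta^2$ times a fixed smooth function on the sphere, so $G^{(1)}/\sin\theta\to0$ smoothly as $\delta\to0$.

The function $p^{(3)}$ takes values in $[0,1]$, vanishes on $[0,R]$, and equals $1$ on the tail. Hence, on any compact subset of $\{x_1\ne0\}$, it agrees with the indicator of $\{x_1<0\}$ when $\delta$ is small. It follows that
\begin{equation}\label{mainlimit}
-|D|p^{(3)}\to\frac1{\pi x_1}\quad\text{in }C^\infty_{\rm loc}(\{x_1\ne0\}).
\end{equation}
In particular, $(G^{(3)})'\to1/\pi$ uniformly on $[0,2]$.

To study $G^{(2)}$, we differentiate the identity $G^{(2)}/r=-|D|p^{(2)}$ in $x_1$. At the point $x=(1,\tau,0)$ we obtain
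\[
(G^{(2)})'(\tau)=|D|k(x),\qquad\text{where}\quad k:=\partial_1p^{(2)}=\frac{M\delta\tau^2}{x_1}\psi_2\Big(\frac{1-\tau}\delta\Big).
\]
The function $k$ is supported in the conical shell $S:=\{1-2\delta\le\tau\le1-\delta\}$. It satisfies $0\le k(z)\le CM\delta|z|^{-1}$ and $|\nabla^2k(z)|\le CM\delta^{-1}|z|^{-3}$. In this proof, $c$ and $C$ do not depend on $M$ and $\delta$.

Let $\tau\in[0,2]$ and $d:=\delta+|\tau-1|$. We have $|S\cap B_\rho(x)|\le C\delta\rho^2$ for $\rho\le1/2$, and $S\cap\mathbb S^2$ has area at most $C\delta$. Therefore
\[
\int_{\R^3\setminus B_{cd}(x)}\frac{k(z)}{|x-z|^4}\,dz\le\frac{CM\delta^2}{d^2}.
\]
If $|\tau-1|\ge4\delta$, then $k$ vanishes in $B_{cd}(x)$. Otherwise $d\le5\delta$, and the remaining terms of the singular integral are at most $CM$, by the bounds on $k$ and $\nabla^2k$. In both cases,
\begin{equation}\label{sharp1}
|(G^{(2)})'(\tau)|\le\frac{CM\delta^2}{(\delta+|\tau-1|)^2}.
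\end{equation}
If $|\tau-1|\le\delta/2$, then $k$ vanishes near $x$, while $k\ge cM\delta$ on a ball of radius $c\delta$ contained in $B_{C\delta}(x)$. Since $k\ge0$, this gives $(G^{(2)})'(\tau)\le-cM$. We choose $M$ with $cM\ge2$. Since $1/\pi>1/4$, property (P1) follows from \eqref{sharp1} by taking $C_1$ large and then $\delta$ small.

We turn to (P2). The function $p^{(2)}$ is $O(\delta^2)$ and constant for $\theta\ge\pi/4$. Hence $G^{(2)}/\sin\theta\to0$ smoothly for $\theta\ge\pi/3$. By \eqref{mainlimit}, $G_0/\sin\theta\to1/(\pi\cos\theta)$ smoothly where $\cos\theta\le-1/20$, which gives the last two claims. If $x\in\mathbb S^2$ lies in the tail, then $p^{(3)}$ attains its maximum at $x$, and so
\[
|D|p^{(3)}(x)\ge\frac1{\pi^2}\int_{\{|z'|\le Rz_1\}}\frac{dz}{|x-z|^4}.
\]
By Fatou's lemma, the infimum of the right hand side over such $x$ with $x_1\ge-1/20$ has lower limit at least $20/\pi>4$ as $\delta\to0$. This gives the first claim.
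\end{proof}

From now on $M$, $C_1$ and $\delta$ are fixed, with $\delta$ so small that, in addition,
\begin{equation}\label{delta}
C_1\delta\le\frac14,\qquad \frac18\log\frac1{2C_1\delta}-C_1\log(2C_1)>C_1,\qquad R\ge10,\qquad p_0\Big(\frac{3R}2\Big)>0.
\end{equation}

The profile $\kappa_0$ vanishes on $[1-\delta,R]$ and on the tail. We now perturb it so that it vanishes only at $\tau=1$, where the curve $(p,q)$ will have a cusp. We fix the following smooth functions of $\cos\theta$:
\begin{itemize}
\item $\kappa_1$, with values in $[-1,1]$, positive for $\tau<1-\delta/4$, zero for $|\tau-1|\le\delta/4$, negative for all larger $\theta$, and equal to $-1$ for $\theta\ge\pi/3$;
\item $\chi_1$, with values in $[0,1]$, supported in $\{|\tau-1|<\delta/2\}$, and equal to $1$ for $|\tau-1|\le\delta/4$;
\item $\kappa_*$, compactly supported in $(R,2R)$, with $\int_0^\pi\kappa_*\cos\theta\,d\theta=1$.
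\end{itemize}
The operator $\Pi\varphi:=\varphi-\kappa_*\int_0^\pi\varphi\cos\theta\,d\theta$ maps smooth functions of $\cos\theta$ to profiles.

Given $\eta\in(0,\delta/4)$, we choose a smooth $b$ with values in $[1/2,1]$, such that $b=1$ for $\tau\le1+\eta/2$ and $b=1/2$ for $\tau\ge1+\eta$. We also choose a smooth $\nu$, compactly supported in $\{\theta_R<\theta<\pi/2\}$, such that
\[
0\le\nu\cos^2\theta\le1\qquad\text{and}\qquad\int_0^\pi\nu\cos\theta\,d\theta=\frac1\eta .
\]
This is possible because $1/\cos\theta$ is not integrable near $\pi/2$.

\begin{lemma}\label{lem:pert}
For every $\eta$, and every $\e>0$ small enough depending on $\eta$, there exists a profile $\kappa$ such that
\begin{equation}\label{fixed}
\kappa=\kappa_0+\e\,\Pi(\kappa_1-\nu+w),\qquad w=\frac{b\chi_1}{\sin^3\theta}\big(G-G(1)\big),
\end{equation}
where $G$ is associated with $\kappa$ and $\e$ by \eqref{G}. Moreover, as $\e\to0$, we have $\kappa\to\kappa_0$ and $G/\sin\theta\to G_0/\sin\theta$ in $C^\infty(\mathbb S^2)$.
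\end{lemma}

\begin{proof}
Fix $k\ge1$, and regard \eqref{fixed} as an affine equation for $w$ in the space of $C^{k,1/2}$ functions of $\tau$ supported in $\{|\tau-1|\le\delta/2\}$. The map $\kappa\mapsto p$ gains one derivative on $\mathbb S^2$, and $|D|$ loses one. Hence the linear part of the equation has norm $O(\e)$. For small $\e$ there is thus a unique solution, and it stays bounded as $\e\to0$. By uniqueness it does not depend on $k$, and the convergence statements follow.

It remains to see that $w$ is smooth for fixed $\e$. In the cone $\{|\tau-1|<\delta\}$, by \eqref{gradV} and \eqref{G}, we can write \eqref{fixed} as $\kappa=h_1|D|p+h_2q+h_3$, with $h_i$ smooth and real. Since $\nabla p=\kappa\nabla\cos\theta$, setting $W:=h_1\nabla\cos\theta$ we find
\[
\Delta p-\dv(W|D|p)=\dv\big((h_2q+h_3)\nabla\cos\theta\big).
\]
The operator on the left has principal symbol $-|\xi|^2-i(W\cdot\xi)|\xi|$, so it is elliptic. Also, $p$ is bounded in $\R^3$ and, in this cone, $q$ is as regular as $p$, because $p'=-\tau q'$. Therefore $p\in H^m_{\rm loc}$ implies $p\in H^{m+1}_{\rm loc}$ there, and $p$ is smooth.
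\end{proof}

In what follows we take first $\eta$ small, and then $\e$ small depending on $\eta$. \emph{The constants $c$, $C$ and those implicit in $O(1)$ may depend on $\delta$, but not on $\eta$ or $\e$.}

By Lemma \ref{lem:pert}, $G$ satisfies (P1) and (P2). Hence $w$ has the sign of $1-\tau$ where $\chi_1>0$, and $|w|\le4C_1\delta\le1$. Since $\kappa_0<0$ on the support of $\kappa_*$, we deduce that
\begin{equation}\label{signs}
\kappa>0\ \text{ for }\theta<\frac\pi4,\qquad\kappa<0\ \text{ for }\theta>\frac\pi4,\qquad|\kappa|\le2\e\ \text{ on }[1-\delta,R].
\end{equation}
Thus $p$ decreases until $\theta=\pi/4$ and then increases, while $q$ increases until $\theta=\pi/4$ and then decreases until $\theta=\pi/2$. Furthermore,
\begin{equation}\label{cusp}
\kappa\sin^3\theta=\e b\,\big(G-G(1)\big)\qquad\text{for }|\tau-1|\le\delta/4.
\end{equation}
Finally, since $q$ vanishes at $\theta=\pi$, on the tail we have
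\begin{equation}\label{tail}
\kappa=-\e(1+\nu),\qquad q=\e\Big(-\sin\theta+\int_\theta^\pi\nu\cos\theta'\,d\theta'\Big).
\end{equation}

\subsection{The construction of the integrand}

\begin{proposition}\label{prop:f}
If $\eta$ is small and $\e$ is small depending on $\eta$, there exists a smooth convex $f:\R^2\to\R$, even in $q$ and with bounded derivatives of every order $k\ge2$, such that $\cT f=G$.
\end{proposition}

\begin{proof}
We construct $f$ as a sum of four convex functions,
\[
f=f_1(q)+f_2(p)+f_3(p,q)+f_4(p).
\]
The main term is $f_3$. Away from $\{q=0\}$ it is a function of $\ell:=p+q$. This variable is convenient because, by \eqref{gradV} and \eqref{signs},
\begin{equation}\label{ell}
\ell'=(1-\tau)q'>0\qquad\text{for }\tau\ne1,
\end{equation}
so that $\ell$ increases on both sides of the cusp. By \eqref{T}, if $y:=\phi'(\ell)$, then $\cT(\phi(p+q))=Ly$, where
\[
Ly:=\tau(1-\tau)y'+y.
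\]
The convexity of $\phi$ corresponds to $y'\ge0$.

\smallskip
\noindent\emph{Step 1: the pole $\theta=0$.}
Let $J_*(\tau):=\tau^{-1}\int_0^\tau G$. By (P1), the function $\tau^2J_*'=\int_0^\tau tG'(t)\,dt$ is nonnegative and increasing on $[0,1/2]$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ for $\tau\le1/4$ and to $0$ for $\tau\ge1/3$. Define $J$ by $J(0)=0$ and $J'=\chi_0J_*'$.

Both $J$ and $q$ extend to smooth odd functions of $\tau$, and $q'\ge c$ on $[0,1/2]$. Hence there is a smooth, even, convex $f_1$ such that $f_1'(q)=J$ on $[0,1/3]$ and $f_1'$ is constant on $[q(1/3),+\infty)$. Each derivative of $f_1$ is bounded uniformly in $\eta$ and $\e$. We set
\[
H:=G-\cT f_1.
\]
For small $\e$ we have $q\ge q(1/3)$ on $[1/3,R]$. Therefore $\cT f_1=(\tau J)'$ on $[0,R]$, where we obtain $\tau H'=\big((1-\chi_0)\tau^2J_*'\big)'$. Consequently,
\begin{equation}\label{H}
|H|\le C,\qquad H=0\text{ on }[0,\tfrac14],\qquad H'\ge0\text{ on }[0,\tfrac12],\qquad H'=G'\text{ on }[\tfrac13,R].
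\end{equation}
By \eqref{T} and \eqref{tail}, $\cT f_1/\sin\theta\to0$ smoothly on the tail as $\e\to0$. Thus $H$ satisfies (P2).

\smallskip
\noindent\emph{Step 2: the function $y$ before the cusp.}
Define $y_-$ on $[0,1)$ by
\[
y_-(0)=0,\qquad \tau^2y_-'(\tau)=\int_0^\tau\frac{tH'(t)}{1-t}\,dt.
\]
Then $y_-=0$ on $[0,1/4]$. Since $(Ly)'=\frac{1-\tau}\tau(\tau^2y')'$, we have $Ly_-=H$.

Let $\tau_0:=1-\delta/2$. By (P1) and \eqref{H}, $y_-'\ge0$ on $[0,1-C_1\delta]$. On $[1-C_1\delta,\tau_0]$, using also \eqref{delta},
\[
\tau^2y_-'\ge\frac18\log\frac1{2C_1\delta}-C_1\log(2C_1)>C_1.
\]
It follows that
\[
y_-(\tau_0)=H(\tau_0)-\tau_0(1-\tau_0)y_-'(\tau_0)<H(\tau_0)-\frac{C_1\delta}2<H(1).
\]
On the other hand, $H'<-1$ on $[\tau_0,1]$, so the integral defining $y_-'$ diverges to $-\infty$. More precisely, there is $\sigma\in(0,\delta/4)$, independent of $\eta$ and $\e$, such that $y_-'(1-\sigma)<0$. The equation then gives $y_-(1-\sigma)>H(1-\sigma)>H(1)$. It also shows that $y_-'>0$ at every point of $[\tau_0,1)$ where $y_-\le H(1)$. Hence there is $\tau_1\in(\tau_0,1-\sigma)$ such that $y_-'>0$ on $[\tau_0,\tau_1]$ and $y_-(\tau_1)>H(1)$.

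Let $\Theta$ be a smooth, concave, nondecreasing function which agrees with $t\mapsto\min\{t,H(1)\}$ outside a compact subset of $(y_-(\tau_0),y_-(\tau_1))$. We set $y:=\Theta(y_-)$ on $[0,\tau_1]$ and $y:=H(1)$ on $[\tau_1,1]$. This function is smooth and nondecreasing. Since $\Theta(t)\le t$ and $0\le\Theta'\le1$,
\begin{equation}\label{left}
0\le Ly\le H\text{ on }[0,1],\qquad Ly=H\text{ on }[0,\tau_0],\qquad Ly=H(1)\text{ on }[1-\sigma,1].
\end{equation}

\smallskip
\noindent\emph{Step 3: the cusp.}
We define $f_2''$ on $(p(1),p(0)]$ by
\[
f_2''(p):=\frac{H-Ly}{\kappa\sin^3\theta}\qquad\text{for }\tau\in[0,1).
\]
By \eqref{left}, this function is nonnegative, and it vanishes on $[p(\tau_0),p(0)]$. By \eqref{cusp} and \eqref{H}, it equals $1/\e$ on $(p(1),p(1-\sigma)]$. Extending it by these two constants, we obtain a smooth convex $f_2:\R\to\R$ with
\begin{equation}\label{exact1}
\cT f_2+Ly=H\qquad\text{on }[0,1].
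\end{equation}
On $[\tau_0,1-\sigma]$ we have $\kappa\ge\e(\kappa_1+\sigma\chi_1)\ge c\e$. Hence $f_2''\le C/\e$ in $\R$.

We now estimate $\cT f_2$ beyond the cusp. By \eqref{signs}, $p(\tau_0)-p(1)\le\e\delta$. Since $\kappa=-\e$ for $\pi/3\le\theta\le\arctan R$, we also have $p(R)-p(1)\ge\e/3$. Therefore $p(R)>p(\tau_0)$, and
\begin{equation}\label{f2far}
\cT f_2=0\ \text{ for }\theta\ge\arctan R,\qquad|\cT f_2|\le C\ \text{ on }[1,R].
\end{equation}
Moreover, $p(1-\sigma)-p(1)\ge c\e$ by \eqref{cusp} and (P1), while $p(\tau)-p(1)\le2\e(\tau-1)$ on $[1,R]$. Thus there is $\sigma_1\in(0,\delta/4)$, independent of $\eta$ and $\e$, such that $f_2''(p)=1/\e$ on $[1,1+\sigma_1]$. By \eqref{cusp},
\begin{equation}\label{f2near}
\cT f_2=b\,\big(H-H(1)\big)\qquad\text{on }[1,1+\sigma_1].
\end{equation}

\smallskip
\noindent\emph{Step 4: the function $y$ after the cusp.}
On $[1,2R]$ we set
\[
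U(\tau):=\int_1^\tau\frac{H(1)-H(t)+\cT f_2(t)}{(t-1)^2}\,dt,\qquad y_+:=H(1)+\frac{\tau-1}\tau\,U.
\]
By \eqref{f2near}, on $[1,1+\sigma_1]$ the numerator equals $(1-b)(H(1)-H)$. It is nonnegative there, and it vanishes near $\tau=1$. A direct computation gives
\[
Ly_+=H(1)-(\tau-1)^2U'=H-\cT f_2,\qquad y_+'=\frac U{\tau^2}+\frac{\tau-1}\tau\,U'.
\]
In particular $y_+'\ge0$ on $[1,1+\sigma_1]$. By (P1) and the choice of $b$, the number $K:=U(1+\sigma_1)$ satisfies
\[
\frac12\log\frac{\sigma_1}\eta\le K\le C_1\log\frac2\eta ,
\]
so it is large when $\eta$ is small. On $[1+\sigma_1,2R]$ we have $U'=O(1)$, by \eqref{H} and \eqref{f2far}. Hence, on this interval,
\begin{equation}\label{yplus}
y_+'=\frac K{\tau^2}+O(1)>0.
\end{equation}

Let $\chi_2$ be smooth and nonincreasing, equal to $1$ for $\tau\le3R/2$ and to $0$ for $\tau\ge7R/4$. We extend $y$ to $[1,2R]$ by $y':=\chi_2y_+'$. Then $y$ is smooth and nondecreasing on $[0,2R]$, and constant near $0$, $1$ and $2R$. For $\tau\in[3R/2,2R]$, the monotonicity of $\chi_2$ and \eqref{yplus} give
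\begin{align*}
Ly-Ly_+&=\tau(\tau-1)(1-\chi_2)y_+'-\int_{3R/2}^\tau(1-\chi_2)y_+'\,dt\\
&\ge(1-\chi_2(\tau))\Big(K\Big(1-\frac2{3R}\Big)-C\Big)\ge0.
\end{align*}
Together with \eqref{exact1}, this shows that
\begin{equation}\label{exact2}
\cT f_2+Ly=H\ \text{ on }[0,3R/2],\qquad\cT f_2+Ly\ge H\ \text{ on }[0,2R].
\end{equation}
For small $\eta$, the final value $y_\infty:=y(2R)$ satisfies $1\le y_\infty\le C\log(1/\eta)$.

\smallskip
\noindent\emph{Step 5: the function $f_3$ and the tail.}
By \eqref{ell}, and since $y$ is constant near $0$, $1$ and $2R$, there is a smooth, convex, nondecreasing $\phi:\R\to\R$ with $\phi'(\ell)=y$ on $[0,2R]$. We take $\phi'=0$ on $(-\infty,\ell(1/4)]$ and $\phi'=y_\infty$ on $[\ell(2R),+\infty)$.

Let $-2a$ be the value of $H/\sin\theta$ at $\theta=\pi$, so that $a\in(0,1/2)$ by (P2). Since $y_\infty\le C\log(1/\eta)$, for small $\eta$ there is a smooth odd function $\mu$ such that
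\[
0\le\mu'\le1,\qquad\mu(t)=at\ \text{ for }|t|\le1,\qquad\mu(t)=y_\infty\ \text{ for }t\ge\frac1\eta-1.
\]
Let $q_*:=\e(1/\eta-1)$. Let $m$ be the even convex function with $m'(t)=\mu(t/\e)/y_\infty$ and $m(t)=t$ for $t\ge q_*$. We define the convex function
\[
f_3(p,q):=\phi\big(p+m(q)\big).
\]

By \eqref{tail}, $q(2R)>q_*$. Hence, for small $\e$, the points of $[0,2R]$ at which $q<q_*$ lie in $[0,1/4)$. At these points $p+m(q)\le q_*<\ell(1/4)$, so that both $\nabla f_3$ and $y$ vanish. Therefore $\nabla f_3=(y,y)$ along all of $[0,2R]$, and
\begin{equation}\label{f3front}
\cT f_3=Ly\qquad\text{on }[0,2R].
\end{equation}

On the tail we have $|m'(q)\cos\theta|\le\sin\theta$. For $\theta\le\pi/2$ this holds because $|m'|\le1$. For $\theta\ge\pi/2$ it holds because $q=-\e\sin\theta$. Since $\kappa<0$, it follows that $p+m(q)$ is nondecreasing in $\theta$ on the tail. Thus $\nabla f_3=(y_\infty,\mu(q/\e))$ there, and \eqref{T} and \eqref{tail} yield
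\[
\frac{\cT f_3}{\sin\theta}=-\mu'(q/\e)(1+\nu)\cos^2\theta+\frac{\mu(q/\e)}{\sin\theta}.
\]
For $\theta_R\le\theta\le\pi/2$ we have $q/\e\ge-\sin\theta$, so the right hand side is at least $-2-a>-4$. For $\theta\ge\pi/2$ it equals $-2a+a\sin^2\theta$. By (P2), $H/\sin\theta$ is less than $-4$ in the first region and at most $-2a$ in the second. We conclude that
\begin{equation}\label{f3tail}
\cT f_3\ge H\ \text{ on the tail},\qquad\cT f_3-H\ge a\sin^3\theta\ \text{ for }\theta\ge\frac\pi2,
\end{equation}
and that $(\cT f_3-H)/\sin\theta$ vanishes at $\theta=\pi$.

\smallskip
\noindent\emph{Step 6: the remainder.}
Let $Z:=\cT(f_1+f_2+f_3)-G=\cT f_2+\cT f_3-H$. By \eqref{f2far}, \eqref{exact2}, \eqref{f3front} and \eqref{f3tail}, $Z$ is nonnegative and vanishes on $[0,3R/2]$. The function $Z/\sin\theta$ is smooth in $\cos\theta$ and vanishes at $\theta=\pi$. Hence $Z/\sin^3\theta$ is smooth in $\cos\theta$ as well, and it is at least $a$ at $\theta=\pi$.

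For $\pi/4<\theta\le\pi$, the derivative of $p$ with respect to $\cos\theta$ is $\kappa<0$. Thus we may define
\[
f_4''(p):=\frac Z{|\kappa|\sin^3\theta}\qquad\text{for }\theta\ge\arctan\frac{3R}2 .
\]
We extend $f_4''$ by zero to the left of $p(3R/2)$. To the right of $\max p$, where it is positive, we extend it as a smooth nonnegative function with compact support. By \eqref{delta} we have $p(3R/2)>0=p(0)$, and so $p\le p(3R/2)$ on $[0,3R/2]$. Consequently $\cT f_4=-Z$ for all $\theta$, that is, $\cT f=G$. The bounds on the derivatives of $f$ are clear from the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\kappa$, $\e$ and $f$ be as in Proposition \ref{prop:f}, let $V$ be given by \eqref{pq}, and set
\[
F(\xi):=f(\xi_1,|\xi'|)+\frac\e2|\xi|^2.
\]
Then $F$ is admissible, and $V$ is not linear since $\kappa\not\equiv0$. The identity $\cT f=G$ gives \eqref{coneeq} in $\R^3\setminus\{0\}$. The difference of the two sides is then a distribution supported at the origin and homogeneous of degree $-1$, so it vanishes.
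\end{proof}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

We start with a continuation criterion, which is also used in Section \ref{sec:blowup}.

\begin{lemma}\label{lem:cont}
Let $s\in(0,1)$, let $F$ be admissible and let $u_0\in C_c^\infty(\R^N)$. There is a maximal $T_*\in(0,+\infty]$ such that the solution of \eqref{flow} is smooth on $[0,T_*)$. If $T_*$ is finite, then $\limsup_{t\nearrow T_*}\|D^su(\cdot,t)\|_{C^\gamma}=+\infty$ for every $\gamma\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth and that $E:=D^su$ satisfies $\|E\|_{C^\gamma}\le M$. For a multi-index $\alpha$ of length $k\ge2$, we have
\[
\partial^\alpha\big(\nabla F(E)\big)=D^2F(E)\,\partial^\alpha E+Q_\alpha,
\]
where $|Q_\alpha|$ is bounded by a sum of products $C\prod_j|\nabla^{i_j}E|$, with $1\le i_j<k$ and $\sum_ji_j=k$. Let $E_\rho$ be a mollification of $E$ at scale $\rho$. Applying the Gagliardo--Nirenberg inequality to $E-E_\rho$, we find
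\[
\|\nabla^iE\|_{L^{2k/i}}\le C(M\rho^\gamma)^{1-\frac ik}\|\nabla^kE\|_{L^2}^{\frac ik}+C_\rho M^{1-\frac ik}\|E\|_{L^2}^{\frac ik}.
\]
By H\"older's inequality, for every $\e>0$ we can choose $\rho$ so that $\|Q_\alpha\|_{L^2}\le\e\|\nabla^kE\|_{L^2}+C_\e\|E\|_{L^2}$. We now apply $\partial^\alpha$ to \eqref{flow}, test with $\partial^\alpha u$, and use that $D^2F\ge\lambda\,\mathrm{Id}$. With $\|u\|_{H^k}^2:=\|u\|_{L^2}^2+\|\nabla^ku\|_{L^2}^2$, we obtain
\begin{equation}\label{Hk}
\frac d{dt}\|u\|_{H^k}^2\le C(F,k,\gamma,M)\,\|u\|_{H^k}^2.
\end{equation}

The same estimate holds for the approximations of \eqref{flow} obtained by projecting onto the frequencies $|\xi|\le n$. For a fixed $k_0>N/2+2$, the norm $\|u\|_{H^{k_0}}$ controls $\|E\|_{C^\gamma}$. Hence these approximations are bounded in every $H^k$, on a time interval whose length is controlled by $\|u_0\|_{H^{k_0}}$. Their limit is a smooth solution, which is the weak solution by uniqueness. This argument applies to every datum in $\bigcap_kH^k$. If $\|E\|_{C^\gamma}$ is bounded on $[0,T_*)$ and $T_*$ is finite, then \eqref{Hk} bounds $\|u\|_{H^{k_0}}$ there, and $u$ remains smooth beyond $T_*$.
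\end{proof}

We also need the H\"older estimate of Chang Lara and D\'avila \cite{CD}, in the following form. Let $w$ be a bounded smooth solution, in $\R^N\times[0,T)$, of
\begin{equation}\label{nondiv}
\partial_tw(x,t)=\int_{\R^N}\big(w(x+h,t)+w(x-h,t)-2w(x,t)\big)K(x,t,h)\,dh,
\end{equation}
where $K$ is even in $h$ and $0<c_1\le|h|^{N+2s}K\le c_2$. Then $\|w(\cdot,t)\|_{C^\gamma}\le C\|w\|_{L^\infty}$ for $0<t_0\le t<T$, where $\gamma\in(0,1)$ and $C$ depend only on $N$, $s$, $c_1$, $c_2$ and $t_0$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
For a symmetric matrix $A$, the kernel \eqref{kernel} satisfies
\begin{equation}\label{symbol}
|\xi|^{2s-2}A\xi\cdot\xi=2\int_{\R^N}\big(1-\cos(\xi\cdot h)\big)k_A(h)\,dh.
\end{equation}
This is the representation of \cite{DSV1}, see also \cite[Corollary 1.5]{DSV2}. To check it, start from $|\xi|^{2s}=c_{N,s}\int(1-\cos(\xi\cdot h))|h|^{-N-2s}dh$, replace $\xi$ by $e^{tA}\xi$, change variables, and differentiate at $t=0$.

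Suppose that $T_*$ is finite. On $[0,T_*)$, the function $w:=|D|^{1-s}u$ is smooth, vanishes at infinity, and solves
\[
\partial_tw=\sum_{i,j}A_{ij}(x,t)\,\partial_i\partial_j|D|^{2s-2}w,\qquad A:=D^2F(D^su).
\]
By \eqref{symbol}, this is \eqref{nondiv} with $K(x,t,h)=k_{A(x,t)}(h)$, and \eqref{trace} provides the required bounds on $K$. The maximum principle gives $|w|\le\|w(\cdot,0)\|_{L^\infty}$. Hence $w(\cdot,t)$ is bounded in $C^\gamma$ for $t\in[T_*/2,T_*)$.

Now $D^su=\nabla|D|^{2s-2}w$, and this multiplier is homogeneous of degree $2s-1\le0$. Thus the high frequency part of $D^su$ is bounded in $C^\gamma$. The low frequency part is controlled by $\|u\|_{L^2}\le\|u_0\|_{L^2}$. This contradicts Lemma \ref{lem:cont}.
\end{proof}

\section{Proof of Theorem \ref{thm:blowup}}\label{sec:blowup}

Let $N\ge3$ and $s=1/2$. We regard the cone $V$ of Theorem \ref{thm:cone} as a function on $\R^N$, independent of $x_4,\dots,x_N$, and we add $\frac12(\xi_4^2+\dots+\xi_N^2)$ to $F$. Then $F$ is admissible and \eqref{coneeq} holds in $\R^N$. We normalize $\nabla F(0)=0$, we work on the time interval $I:=(-1,0)$, and we set
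\[
\overline v(x,t):=V(x-te_1).
\]
Both \eqref{potential} and $\overline v$ are invariant under the scaling $v\mapsto\rho^{-1}v(\rho x,\rho t)$.

\subsection{A weighted energy space}
Fix $\chi\in C_c^\infty(B_2,[0,1])$ with $\chi=1$ in $B_1$. For $R>0$, we set $\chi_R:=\chi(\cdot/R)$ and
\begin{gather*}
(z)_R:=\frac{\int\chi_Rz}{\int\chi_R},\qquad\zeta_R(z):=\chi_R\big(z-(z)_R\big),\\
e_R(z):=\big\||D|^{1/2}\zeta_R(z)\big\|_{L^2},\qquad d_R(z):=\frac1R\|z-(z)_R\|_{L^2(B_{2R})}.
\end{gather*}
Let $\beta:=N+3/2$. In what follows, $\sum_R$ denotes the sum over $R\in\{1,2,4,\dots\}$. We let $\cH$ be the Hilbert space of functions $z\in H^{1/2}_{\rm loc}(\R^N)$, modulo constants, such that
\[
\|z\|^2:=\sum_RR^{-\beta}e_R(z)^2<+\infty.
\]
We also use the weight $\omega:=\sum_RR^{-\beta}\chi_R^2$, which is comparable to $(1+|x|)^{-\beta}$. The norm of $L^2_\omega:=L^2(\omega\,dx)$ is denoted by $\|\cdot\|_\omega$.

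We record three facts. First, the Sobolev and H\"older inequalities give
\begin{equation}\label{poincare}
d_R(z)\le\frac CR\|\zeta_{2R}(z)\|_{L^2}\le CR^{-1/2}e_{2R}(z).
\end{equation}
Second, a Lipschitz function satisfies $e_R(z)^2\le CR^{N+1}$, so it belongs to $\cH$. Third, $e_R(z)\le C\||D|^{1/2}z\|_{L^2}$, so $\dot H^{1/2}(\R^N)$ embeds continuously in $\cH$. The embedding has dense range. Indeed, $z-\zeta_R(z)$ is constant in $B_R$, and therefore, along dyadic radii,
\[
\|z-\zeta_R(z)\|^2\le C\sum_{R'\ge R}(R')^{-\beta}\big(e_{R'}(z)^2+e_R(z)^2\big)\to0\quad\text{as }R\to+\infty.
\]
In particular, $\mathcal M:=|D|^{-1/2}C_c^\infty(\R^N)$ is dense in $\cH$.

Let $\cR:=\nabla|D|^{-1}$. Given $\Psi\in L^2(I,L^2_\omega)$, we say that $z$ is a \emph{solution} of
\begin{equation}\label{lin}
|D|\partial_tz=\dv\Psi
\end{equation}
if $z\in L^\infty(I,\cH)$, $\nabla z\in L^2(I,L^2_\omega)$, and $\frac d{dt}\int z\varphi=-\int\Psi\cdot\cR\varphi$ for every compactly supported $\varphi\in L^2$ with zero integral. The last integral converges because $\cR\varphi=O(|x|^{-N-1})$ at infinity and $\beta<N+2$. For a solution, $\zeta_R(z)$ belongs to $H^1(\R^N\times I)$, hence to $C([-1,0],H^{1/2})$. Thus $z(t)\in\cH$ is defined for every $t\in[-1,0]$.

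The function $\overline v$ is a solution with $\Psi=\nabla F(\nabla\overline v)$. Indeed, by \eqref{coneeq}, the BMO function $\partial_1V+\cR\cdot\nabla F(\nabla V)$ has Fourier transform supported at the origin, so it is constant.

By a \emph{coefficient field} we mean a measurable symmetric matrix $A(x,t)$ with eigenvalues in $[\lambda,\Lambda]$.

\begin{lemma}\label{lem:energy}
Let $z$ solve \eqref{lin}. Then, for every $R>0$ and almost every $t$,
\begin{equation}\label{local}
\frac12\frac d{dt}e_R(z)^2+\int\chi_R^2\,\Psi\cdot\nabla z\le C\,d_R(z)\sum_{j\ge0}2^{-j(\frac N2+1)}\|\Psi\|_{L^2(B_{2^jR})}.
\end{equation}
If $\Psi=A\nabla z+\Xi$ for a coefficient field $A$, then, with $C_0=C_0(N,\lambda,\Lambda)$,
\begin{equation}\label{global}
\sup_{t\in[-1,0]}\|z(t)\|+\|\nabla z\|_{L^2(I,L^2_\omega)}\le C_0\big(\|z(-1)\|+\|\Xi\|_{L^2(I,L^2_\omega)}\big).
\end{equation}
\end{lemma}

\begin{proof}
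By scaling, it suffices to prove \eqref{local} for $R=1$. Let $\zeta:=\zeta_1(z)$. Then
\[
\frac12\frac d{dt}e_1(z)^2=\int\partial_t\zeta\,|D|\zeta=-\int\Psi\cdot\cR\varphi,\qquad\text{where}\quad\varphi:=\chi\big(|D|\zeta-(|D|\zeta)_1\big).
\]
The commutator of $\chi$ and $|D|$ is bounded in $L^2$, and $|(|D|\zeta)_1|\le C\|\zeta\|_{L^2}$. Hence
\[
\big\|\varphi-|D|(\chi\zeta)\big\|_{L^2}\le Cd_1(z).
\]
Since $\cR|D|(\chi\zeta)=\chi^2\nabla z+2(z-(z)_1)\chi\nabla\chi$, we deduce that $\|\cR\varphi-\chi^2\nabla z\|_{L^2}\le Cd_1(z)$. Moreover, $\varphi$ is supported in $B_2$, has zero integral, and satisfies $\|\varphi\|_{H^{-1}}\le Cd_1(z)$. Therefore $|\cR\varphi(x)|\le Cd_1(z)|x|^{-N-1}$ for $|x|\ge4$. These two bounds give \eqref{local}.

We now multiply \eqref{local} by $R^{-\beta}$, integrate in time, and sum over $R$. We have $\sum_RR^{-\beta}\|\Psi\|_{L^2(B_{2^jR})}^2\le2^{j\beta}\|\Psi\|_\omega^2$ and $\beta<N+2$. Using also \eqref{poincare}, we obtain
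\[
\frac12\|z(t)\|^2+\int_{-1}^t\!\int\omega\,\Psi\cdot\nabla z\le\frac12\|z(-1)\|^2+C\int_{-1}^t\|z\|\,\|\Psi\|_\omega .
\]
Estimate \eqref{global} follows from the inequalities of Young and Gronwall.
\end{proof}

Consider now \eqref{lin} with $\Psi=\mathbf a(x,t,\nabla z)$, where $\mathbf a(x,t,\xi)$ is one of
\[
A(x,t)\xi,\qquad\nabla F(\xi),\qquad\nabla F(\nabla\overline v+\xi)-\nabla F(\nabla\overline v).
\]
In each case, the difference of two solutions solves a linear equation with a coefficient field. By \eqref{global}, solutions are unique and depend on $z(-1)\in\cH$ in a Lipschitz way. If $z(-1)\in\dot H^{1/2}$, a solution is given by $z=|D|^{-1/2}u$, where $u$ is the weak solution of $\partial_tu=\dv^s\mathbf a(x,t,D^su)$ provided by the theory of monotone operators \cite[Chapter 2]{Lions}. By density, a solution exists for every datum in $\cH$.

\subsection{The rescaled flow near the cone}
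Let $\rho=2^{-k}$ with $k\ge1$, and let $z_0\in\cH$. If $z$ is the solution with $z(-1)=z_0$ and $\Psi=A\nabla z$, we set
\[
\cS^A_\rho z_0:=\rho^{-1}z(\rho\,\cdot,-\rho).
\]
We define $\cN_\rho(z_0)$ by the same formula, with $\Psi=\nabla F(\nabla\overline v+\nabla z)-\nabla F(\nabla\overline v)$. We write $\cS_\rho:=\cS_\rho^{A_0}$, where $A_0:=D^2F(\nabla\overline v)$. A change of variables gives
\begin{equation}\label{scaling}
\|\rho^{-1}z(\rho\,\cdot)\|^2=\rho^{1/2}\Big(\|z\|^2+\sum_{i=1}^k2^{i\beta}e_{2^{-i}}(z)^2\Big).
\end{equation}
Hence $\cS_\rho^A$ is bounded and $\cN_\rho$ is Lipschitz in $\cH$. By scale invariance and uniqueness, $\cS_{\rho^j}$ and $\cN_{\rho^j}$ are the $j$-th iterates of $\cS_\rho$ and $\cN_\rho$.

\begin{lemma}\label{lem:compact}
Let $A_j$ be coefficient fields converging to $A_0$ almost everywhere, and let $g_j\rightharpoonup g$ weakly in $\cH$. Then
\[
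\limsup_{j\to+\infty}\|\cS_\rho^{A_j}g_j-\cS_\rho g\|\le C_0\rho^{1/4}\limsup_{j\to+\infty}\|g_j-g\|.
\]
\end{lemma}

\begin{proof}
Let $z_j$ and $z$ be the corresponding solutions. Then $y_j:=z_j-z$ solves \eqref{lin} with $\Psi_j=A_j\nabla y_j+\Xi_j$, where $\Xi_j:=(A_j-A_0)\nabla z$. By dominated convergence, $\Xi_j\to0$ in $L^2(I,L^2_\omega)$.

By \eqref{global}, for every $R>0$ the sequence $\zeta_R(y_j)$ is bounded in $H^1(\R^N\times I)$. Every weak limit of $y_j$ solves the linear equation with coefficient field $A_0$ and zero datum, so it vanishes. By Rellich's theorem, $d_R(y_j)\to0$ in $L^2(I)$. Since $e_R^2\le\|\zeta_R\|_{L^2}\|\nabla\zeta_R\|_{L^2}$, also $e_R(y_j)\to0$ in $L^2(I)$.

Inequality \eqref{local} now gives $e_R(y_j(-\rho))^2\le e_R(y_j(t))^2+o(1)$, uniformly in $t\in(-1,-\rho)$. Averaging in $t$, we get $e_R(y_j(-\rho))\to0$ for every $R>0$. The claim follows from \eqref{scaling} and \eqref{global}.
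\end{proof}

\begin{corollary}\label{cor:lin}
The essential spectral radius of $\cS_{1/2}$ is at most $2^{-1/4}$. Moreover,
\begin{equation}\label{error}
\limsup_{\|z_0\|\to0}\frac{\|\cN_\rho(z_0)-\cS_\rho z_0\|}{\|z_0\|}\le4C_0\rho^{1/4}.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:compact}, $\limsup_j\|\cS_\rho g_j\|\le C_0\rho^{1/4}$ for every weakly null sequence in the unit ball of $\cH$. Hence the distance of $(\cS_{1/2})^k$ from the compact operators is at most $C_02^{-k/4}$. This gives the first claim.

Let now $z_j$ be solutions of the equation defining $\cN_\rho$, with $0<\|z_j(-1)\|\to0$. By \eqref{global}, up to a subsequence, $\nabla z_j\to0$ almost everywhere. We may also assume that $g_j:=z_j(-1)/\|z_j(-1)\|$ converges weakly to some $g$, and then $\|g_j-g\|\le2$. Each $z_j$ solves the linear equation with coefficient field
\[
A_j:=\int_0^1D^2F(\nabla\overline v+t'\nabla z_j)\,dt',
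\]
and $A_j\to A_0$ almost everywhere. The quotient in \eqref{error} equals $\|\cS_\rho^{A_j}g_j-\cS_\rho g_j\|$. We compare both terms with $\cS_\rho g$ by means of Lemma \ref{lem:compact}, and \eqref{error} follows.
\end{proof}

\subsection{The choice of the initial datum}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
By Corollary \ref{cor:lin}, the spectrum of $\cS_{1/2}$ outside the closed disk of radius $2^{-1/4}$ consists of isolated eigenvalues of finite algebraic multiplicity. We choose $\varrho\in(2^{-1/4},1)$ such that the circle of radius $\varrho$ does not meet the spectrum. The spectral projections $\Pi_+$ and $\Pi_-$, associated with the exterior and the interior of this circle, give an invariant splitting
\[
\cH=\cH_+\oplus\cH_-,\qquad\dim\cH_+<+\infty.
\]
We use the equivalent norm $|z|:=\max\{\|\Pi_+z\|,\|\Pi_-z\|\}$.

Fix a large $k$ and set $\rho:=2^{-k}$, $\vartheta:=\varrho^k$ and $\mathcal E:=\cN_\rho-\cS_\rho$. Denote by $\cS_\pm$ the restriction of $\cS_\rho$ to $\cH_\pm$. The splitting does not depend on $k$, and $\rho^{1/4}/\vartheta\to0$ as $k\to+\infty$. Hence, by the spectral radius formula and \eqref{error}, we can choose $k$ and then $\sigma>0$ such that
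\begin{equation}\label{dichotomy}
\|\cS_-\|\le\frac\vartheta2,\qquad\|\cS_+^{-1}\|\le\frac1{2\vartheta},\qquad|\mathcal E(z)|\le\frac\vartheta2|z|\quad\text{for }|z|\le\sigma.
\end{equation}

We next construct a finite dimensional family of smooth data. Since $\mathcal M$ is dense, there is a linear map $P:\cH_+\to\mathcal M$ with $\Pi_+P=\mathrm{Id}$ and $\|\Pi_-P\|\le1/2$. To find it, approximate the inclusion of $\cH_+$ by a linear map $P_0$ with values in $\mathcal M$, and take $P:=P_0(\Pi_+P_0)^{-1}$. There is also $h\in\mathcal M-\overline v(-1)$ with $|h|\le\sigma/3$. For $a\in\cH_+$ with $\|a\|\le\sigma$, the function $g(a):=h+P(a-\Pi_+h)$ satisfies
\begin{equation}\label{family}
\overline v(-1)+g(a)\in\mathcal M,\qquad\Pi_+g(a)=a,\qquad\|\Pi_-g(a)\|\le\sigma.
\end{equation}

Let $\mathcal K$ be the set of sequences $(a_j)_{j\ge0}$ in $\cH_+$ with $\|a_j\|\le\sigma\vartheta^j$. It is convex, and compact in the product topology. Given $(a_j)\in\mathcal K$, we define
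\[
b_0:=\Pi_-g(a_0),\qquad b_{j+1}:=\cS_-b_j+\Pi_-\mathcal E(a_j+b_j),\qquad\widetilde a_j:=\cS_+^{-1}\big(a_{j+1}-\Pi_+\mathcal E(a_j+b_j)\big).
\]
By \eqref{dichotomy} and induction, $\|b_j\|\le\sigma\vartheta^j$ and $\|\widetilde a_j\|\le\frac34\sigma\vartheta^j$. Each $\widetilde a_j$ depends continuously on $a_0,\dots,a_{j+1}$. By the Schauder--Tychonoff theorem, the map $(a_j)\mapsto(\widetilde a_j)$ has a fixed point in $\mathcal K$. For this fixed point we have $a_{j+1}+b_{j+1}=\cN_\rho(a_j+b_j)$ for all $j$. Therefore $z_0:=g(a_0)$ satisfies
\begin{equation}\label{decay}
|\cN_{\rho^j}(z_0)|\le\sigma\vartheta^j\qquad\text{for every }j\ge1.
\end{equation}

By \eqref{family}, $\overline v(-1)+z_0=|D|^{-1/2}u_0$ for some $u_0\in C_c^\infty(\R^N)$. Let $u$ be the solution of \eqref{flow} with this datum, and set $v(\cdot,t):=|D|^{-1/2}u(\cdot,t+1)$. Then $z:=v-\overline v$ is the solution of the equation defining $\cN_\rho$ with datum $z_0$. Moreover, $\rho^{-j}z(\rho^jx,\rho^jt)$ is the solution of the same equation with datum $\cN_{\rho^j}(z_0)$. Applying \eqref{global} to the latter at $t=0$, and using \eqref{decay}, we conclude that
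\[
\rho^{-j}v(\rho^j\,\cdot,0)\to V\quad\text{in }\cH.
\]
Taking gradients, we find that $(D^su)(\rho^j\,\cdot,1)\to\nabla V$ in the sense of distributions. If $D^su(\cdot,1)$ had a representative continuous at the origin, this limit would be constant. Since $V$ is not linear, (i) follows. In particular, the time $T_*$ of Lemma \ref{lem:cont} is at most $1$, and that lemma gives (ii).
\end{proof}

\end{document}
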